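\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ein}{Ein}

\begin{document}

\title{Lower bound on the exponent for tunneling into
disordered fractional quantum Hall edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measured exponents for tunneling into fractional quantum Hall edges
($I\sim V^\alpha$) lie below $1/\nu$. Imura attributed the deficit to the
interaction between the charge and neutral modes of a clean two-mode edge.
We bound the deficit for any number of modes of either chirality, with
random intermode scattering of arbitrary strength. We prove that the
low-voltage exponent at a point contact obeys $\alpha\ge\sqrt\delta/\nu$
with probability one, where $1-\delta$ is the dimensionless strength of
the charge-neutral interaction. The factor $\sqrt\delta$ is optimal, and
unscreened Coulomb interaction gives $\alpha\ge1/\nu$. Above the neutral
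bandwidth we obtain the exponent of the clean edge to all orders in
$\epsilon=v_n/v_c$, and show that the same power law bounds the typical
Green's function in the presence of impurities.
\end{abstract}

\maketitle

Tunneling from a metal is a direct probe of the edge of a fractional
quantum Hall liquid. The chiral Tomonaga-Luttinger liquid theory gives
$I\sim V^\alpha$ with $\alpha=1/\nu$ at the Laughlin filling factors
\cite{wen}. Power laws are observed, with $\alpha\simeq2.7$ at $\nu=1/3$
\cite{chang}, and with $\alpha$ somewhat below $1/\nu$ over a wide range
of fillings \cite{grayson}.

When the edge has several modes, the exponent can depend on their
interaction and on impurity scattering between them. Kane, Fisher and
Polchinski found random fixed points at which the charge mode decouples,
so that $\alpha$ exceeds $1/\nu$ \cite{kfp}. The theory of compressible
edges reproduces their values \cite{lsh}. Moore and Wen showed that
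multimode edges also have phases in which the decoupling is incomplete
\cite{mw}. These analyses of scattering rest on the renormalization group
near solvable points, and they do not control an edge with arbitrary bare
couplings.

Lee and Wen obtained $\alpha=1/\nu$ in the window
$v_n\Lambda\ll V\ll v_c\Lambda$, where $v_c$ and $v_n$ are the charge and
neutral velocities and $\Lambda$ is a momentum cutoff \cite{lw}. Imura
added an interaction between the two modes and found a reduction of
$\alpha$ of order $\sqrt\epsilon$, where $\epsilon=v_n/v_c$ \cite{imura}.
His calculation omits impurities and discards the pole of the slow mode.
Later numerical work suggested that the Coulomb interaction lowers even
the asymptotic exponent below $1/\nu$ \cite{gt,mj}, while
Ref.~\cite{wer} traced non-universal exponents to the confinement and to
edge reconstruction. For clean edges, field theory shows that a
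long-range interaction instead decouples the charge mode
\cite{cw,wen95,yang}. We know of no lower bound on $\alpha$ that has been
established for an interacting edge with arbitrary disorder.

Here we prove such a bound, $\alpha\ge\sqrt\delta/\nu$, where $\delta$ is
the multimode form of Imura's interaction parameter. It holds for every
stable interaction, any number of modes, and any density and strength of
random-phase scatterers. It follows from an inequality for the Green's
function, Eq.~(\ref{dom}), which is valid at all times and becomes an
equality for a clean edge. We also extend Imura's formula to all orders
and to any number of modes, Eq.~(\ref{a0}), and bound its error without
discarding any pole.

The proof combines two known ideas. The first is the imaginary gauge
transformation of McBryan and Spencer \cite{ms}, which Koma and Tasaki
applied to quantum systems at nonzero temperature \cite{kt}. We let the
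transformation depend on imaginary time and estimate a weighted norm, as
in Davies' method for heat kernels \cite{davies}. This bounds the
zero-temperature Green's function by ground-state energies in static
potentials. The second is the statistical tilt symmetry of pinned elastic
media \cite{sts}, which gives the averages of those energies exactly.
A related use of finite susceptibility, to exclude order in
one-dimensional ground states, is due to Momoi \cite{momoi}.

We set $\hbar=e=1$ and take a ring of length $L$ with chiral fields
$\phi=(\phi_0,\dots,\phi_n)$. The basis is chosen so that the charge
density is $\sqrt\nu\,\phi_0'/2\pi$ and the $K$ matrix is
$\sigma={\rm diag}(1,\sigma_n)$. Here $\sigma_n$ is a diagonal matrix of
chiralities $\pm1$, and a prime denotes $\partial_x$. Pairs of modes
produced by reconstruction are included. The fields contain the wave
numbers $0<|k|\le\Lambda$. For any real vector function $f$ with these
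wave numbers, the commutation relations read
\begin{equation}
[Q[f],\phi(x)]=-if(x),\qquad
Q[f]=\frac1{2\pi}\int dx\,f^T\sigma\phi' .
\label{ccr}
\end{equation}
The Hamiltonian, with the chemical potential included, is
\begin{equation}
H=\frac1{4\pi}\int dx\,\phi'^TM\phi'+H_{\rm aux}
+\sum_j\left(\xi_jA_je^{im_j\cdot\phi(x_j)}+{\rm h.c.}\right),\qquad
M=\begin{pmatrix}v_c&u^T\\u&M_n\end{pmatrix}.
\label{H}
\end{equation}
The auxiliary system holds the zero modes and Klein factors. It may also
hold shorter wavelengths and a non-Abelian neutral sector. Its operators
commute with $\phi$, and $H_{\rm aux}$ is bounded below with discrete
spectrum. The $A_j$ act on it and are regularized so that $\|A_j\|\le1$.

Scattering conserves charge, so $(m_j)_0=0$. The ring has finitely many
impurities, with arbitrary $x_j$, $m_j$ and $|\xi_j|$. Given all the
other data, the phases of the $\xi_j$ are independent and uniform. An
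overbar denotes the disorder average. The white noise of
Refs.~\cite{kfp,mw} is the limit of dense, weak impurities.

Stability means $M>0$. We let $v_n$ be the largest eigenvalue of $M_n$
and define
\begin{equation}
\epsilon=\frac{v_n}{v_c},\qquad
\delta=1-\frac{u^TM_n^{-1}u}{v_c}=\frac1{v_c(M^{-1})_{00}}\in(0,1].
\label{delta}
\end{equation}
For $n=1$ these are the parameters of Ref.~\cite{imura}. The electron
operator at the contact is
\begin{equation}
\psi^\dagger=Be^{il\cdot\phi(0)},\qquad l=(\nu^{-1/2},b),
\end{equation}
where $B$ is an auxiliary operator with $\|B\|\le1$. On an Abelian edge,
Fermi statistics makes $l^T\sigma l$ an odd integer.

Let $\Omega$ be any ground state and $E_0$ its energy. At imaginary time
$t>0$ the Green's function is
\begin{equation}
G(t)=\langle\Omega|\psi e^{-t(H-E_0)}\psi^\dagger|\Omega\rangle
=\int_0^\infty e^{-tE}d\mu(E).
\end{equation}
At zero temperature and to lowest order in the tunneling amplitude,
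$I(V)=I_0\,\mu([0,V])$ with a constant $I_0$. Since $\mu$ is positive,
\begin{equation}
\ln[I(V)/I_0]\le1+\ln G(1/V).
\label{IG}
\end{equation}

We first compute the mean ground-state energy in a static potential. Let
$E[h]$ be the lowest eigenvalue of $H+Q[h]$, and put
$\tilde M=\sigma M^{-1}\sigma$. Since $h$ has no zero mode,
$\theta'=-M^{-1}\sigma h$ has a periodic solution. By Eq.~(\ref{ccr}) the
unitary $e^{iQ[\theta]}$ shifts $\phi$ to $\phi+\theta$. This removes the
linear term and leaves the constant $-\int dx\,h^T\tilde Mh/4\pi$. It
also replaces $\xi_j$ by $\xi_je^{im_j\cdot\theta(x_j)}$, which does not
change the distribution of the disorder. Hence, for $h$ of any size,
\begin{equation}
\overline{E_0-E[h]}=\frac1{4\pi}\int dx\,h^T\tilde Mh .
\label{sts}
\end{equation}

Next we bound $G$ in each sample. Let $f(x,\tau)$ be real, even in $x$,
and continuous and piecewise smooth for $\tau\le t/2$. Let it vanish at
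$\tau=t/2$ and for large negative $\tau$. The operators
$Q_\tau=Q[f(\cdot,\tau)]$ commute with each other, because
$\int dx\,g^T\sigma f'=0$ for even $f$ and $g$. Define
\begin{equation}
\Psi(\tau)=e^{-Q_\tau}\times
\begin{cases}
\Omega&(\tau<0),\\
e^{-\tau(H-E_0)}\psi^\dagger\Omega&(\tau>0).
\end{cases}
\end{equation}
The norm of $\Psi$ is initially $1$ and finally $G(t)^{1/2}$. From
$e^{-Q_\tau}\phi\,e^{Q_\tau}=\phi+if$ we get
\begin{equation}
\dot\Psi=-\left(H[\phi+if]+Q[\dot f]-E_0\right)\Psi\quad(\tau\ne0),
\qquad
\Psi(0^+)=e^{-l\cdot f(0,0)}\psi^\dagger\Psi(0^-).
\label{evol}
\end{equation}
To justify the unbounded factor $e^{-Q_\tau}$, replace $f$ by $\zeta f$.
For imaginary $\zeta$ the factor is unitary, so the final vector produced
by Eq.~(\ref{evol}) is independent of $\zeta$. That vector is an entire
function of $\zeta$, since the terms added to $H$ are either bounded or
linear in finitely many oscillators. It is therefore the same at
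$\zeta=1$.

Only the Hermitian part of the generator changes the norm. For
$H[\phi+if]$ this part is
\[
H-\frac1{4\pi}\int dx\,f'^TMf'
+\sum_j\left[\cosh(m_j\cdot f(x_j,\tau))-1\right]
\left(\xi_jA_je^{im_j\cdot\phi(x_j)}+{\rm h.c.}\right).
\]
We bound each impurity term by its norm, use
$H+Q[\dot f]\ge E[\dot f]$, and integrate $d\ln\|\Psi\|/d\tau$. Adding
the jump at $\tau=0$ gives
\begin{equation}
\tfrac12\ln G(t)\le-l\cdot f(0,0)
+\frac1{4\pi}\int d\tau\,dx\,f'^TMf'+X
+2\sum_j|\xi_j|\int d\tau\left[\cosh(m_j\cdot f(x_j,\tau))-1\right],
\label{master}
\end{equation}
where $X=\int d\tau\,(E_0-E[\dot f])$. The variational principle gives
$E_0-E[\dot f]\ge-\langle\Omega|Q[\dot f]|\Omega\rangle$, and the
right-hand side integrates to zero. Together with Eq.~(\ref{sts}),
\begin{equation}
X\ge0,\qquad
\overline X=\frac1{4\pi}\int d\tau\,dx\,\dot f^T\tilde M\dot f .
\label{X}
\end{equation}
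At fixed $L$ we have $|E_0-E[h]|=O(\|h\|)$ for small $h$. Both equations
therefore extend by continuity to $f$ that decay exponentially as
$\tau\to-\infty$.

We now choose $f$. Let $S$ be any subspace orthogonal to all the $m_j$,
that is, any set of conserved densities. If $f$ takes values in $S$, the
last term of Eq.~(\ref{master}) vanishes. Since $M$ and $\tilde M$ are
positive, $S$ has a basis $e_a$ that diagonalizes both quadratic forms.
We scale this basis and define $w_a>0$ and $\alpha_a$ by
\begin{equation}
e_a^TMe_a=w_a,\qquad e_a^T\tilde Me_a=1/w_a,\qquad
\alpha_a=(l\cdot e_a)^2 .
\label{basis}
\end{equation}
With $\omega=w_ak$, we take
\begin{equation}
f=\sum_a\sum_{0<k\le\Lambda}c_{ak}\,e_a\,p_\omega(\tau)\cos kx,\qquad
p_\omega(\tau)=
\begin{cases}
e^{\omega\tau}&(\tau\le0),\\[2pt]
\dfrac{\sinh\omega(t/2-\tau)}{\sinh(\omega t/2)}&(\tau\ge0).
\end{cases}
\label{trial}
\end{equation}
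Because
$\int d\tau\,(\omega^2p_\omega^2+\dot p_\omega^2)
=2\omega/(1-e^{-\omega t})$,
the mean of the right-hand side of Eq.~(\ref{master}) is
\[
\sum_{a,k}\left[-c_{ak}\,l\cdot e_a
+\frac{Lk\,c_{ak}^2}{4\pi(1-e^{-\omega t})}\right].
\]
Its minimum is at $c_{ak}=2\pi(l\cdot e_a)(1-e^{-\omega t})/Lk$, and we
obtain
\begin{equation}
\overline{\ln G(t)}\le-J(t),\qquad
J(t)=\sum_{0<k\le\Lambda}\frac{2\pi}{Lk}\sum_a\alpha_a
\left(1-e^{-w_akt}\right).
\label{dom}
\end{equation}
Thus, for all $t$ and $L$, the typical Green's function lies below that
of free chiral bosons with speeds $w_a$ and exponents $\alpha_a$. Neither
the density nor the strength of the impurities appears. For $L\to\infty$,
\[
J(t)=\sum_a\alpha_a\Ein(w_a\Lambda t),\qquad
\Ein(y)=\int_0^y\frac{1-e^{-y'}}{y'}\,dy'\ge\ln(1+y).
\]
In particular $J(t)/\ln t\to\alpha_*=\sum_a\alpha_a$.

The sign of $X$ lets us pass from the average to individual samples. Fix
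$0<s<1$ and choose $f$ as above, but with $\tilde M/s^2$ in place of
$\tilde M$. This multiplies both $w_a$ and $\alpha_a$ by $s$. By Markov's
inequality, $X\le\overline X/s^2$ with probability at least $1-s^2$.
Moving the contact to a point $x$ replaces $f(0,0)$ by $f(x,0)$ in
Eq.~(\ref{master}) and leaves $X$ unchanged. Since
$1-\cos kx\le k^2x^2/2$, the cost is a constant $C_x$ independent of $t$
and $L$. Hence, with probability at least $1-s^2$,
\begin{equation}
\ln G_x(t)\le-sJ(st)+C_x\qquad\text{for all }x.
\label{tail}
\end{equation}

An exponent is defined only on an infinite edge. We therefore take the
impurities to be a stationary ergodic process, and assume that $G_x(t)$
has a translation-covariant limit as $L\to\infty$. If each event in a
sequence has probability at least $1-s^2$, then so has the event that
infinitely many of them occur. We apply this to Eq.~(\ref{tail}) along
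$L\to\infty$ and then along $t\to\infty$. The event
\[
\limsup_{t\to\infty}\frac{-\ln G_x(t)}{\ln t}\ge s\alpha_*
\qquad\text{for all }x
\]
thus has positive probability. It is translation invariant, so its
probability is one. We let $s\to1$ and use Eq.~(\ref{IG}). Almost surely,
$\alpha\ge\alpha_*$ at every contact where
$\alpha=\lim_{V\to0}\ln I/\ln V$ exists.

The charge axis is always an admissible $S$. On it the two forms are
$M_{00}=v_c$ and $\tilde M_{00}=1/(\delta v_c)$, so
Eq.~(\ref{basis}) gives the basis vector $(\delta^{1/4},0)$ and the speed
$\sqrt\delta\,v_c$. This is our main result:
\begin{equation}
\alpha\ge\frac{\sqrt\delta}{\nu}\qquad\text{with probability one.}
\label{main}
\end{equation}
At any nonzero voltage, Eqs.~(\ref{IG}) and (\ref{dom}) give, for
$L\to\infty$,
\begin{equation}
\overline{\ln[I(V)/I_0]}\le1-\frac{\sqrt\delta}{\nu}
\ln\left(1+\frac{\sqrt\delta\,v_c\Lambda}{V}\right).
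\end{equation}
Only the charge of $\psi^\dagger$ was used here. Both bounds therefore
hold for any superposition of electron operators with norm at most one.
If the impurities also conserve spin or a layer index, one may enlarge
$S$ accordingly.

For a clean Abelian edge, with only zero modes and Klein factors in the
auxiliary system, $S$ can be the whole space. The solutions of
$Me_a=\pm w_a\sigma e_a$, normalized by $e_a^T\sigma e_a=\pm1$, then
satisfy Eq.~(\ref{basis}). Expanding $\phi$ in this basis gives
independent chiral bosons of speeds $w_a$, so $G=e^{-J}$ for
$L\to\infty$. Equation~(\ref{dom}) is then an equality.

This also shows that Eq.~(\ref{main}) is optimal. Take $n=1$,
$\sigma_n=-1$, $v_c=v_n=v$ and $u=rv$, so that $\delta=1-r^2$. Then
$\tilde M=M/(\delta v^2)$, both speeds equal $\sqrt\delta\,v$, and
\[
\alpha=\sqrt\delta\,v\;l^TM^{-1}l
=\frac1{\sqrt\delta}\left(\frac1\nu-\frac{2rb}{\sqrt\nu}+b^2\right).
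\]
For $b=r/\sqrt\nu$ this equals $\sqrt\delta/\nu$, and
$l^T\sigma l=\delta/\nu$. The operator is thus a fermion when
$\nu=\delta$. In the two-boson model of Refs.~\cite{lw,imura}, where
$\nu$ is a free parameter, the factor $\sqrt\delta$ cannot be increased
at any $\delta\in(0,1)$. The standard $\nu=2/3$ edge attains the bound at
$\delta=2/3$, with $\alpha=\sqrt{3/2}$.

We turn to voltages above the neutral bandwidth, taking
$\epsilon\le1/10$ and starting with the clean edge.
Equation~(\ref{delta}) implies $|u|^2\le(1-\delta)\epsilon v_c^2$. A mode
with signed velocity $w$ and $|w|>v_n$ is proportional to $(1,z)$, where
\begin{equation}
z=(w\sigma_n-M_n)^{-1}u,\qquad w=v_c+u\cdot z .
\label{fast}
\end{equation}
Hence $|w-v_c|\le\epsilon v_c^2/(|w|-v_n)$. If $|w|\ge3v_n$, this gives
first $w\ge v_c/2$ and then $|w-v_c|\le v_c/4$. The map
$w\mapsto v_c+u\cdot z$ sends that interval into itself, with derivative
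at most $\epsilon/(3/4-\epsilon)^2<1$ in modulus. There is therefore
exactly one fast mode, $a=0$, and all other speeds are below $3v_n$. The
weight of the fast mode is
\begin{equation}
\alpha_0=\frac{(\nu^{-1/2}+b\cdot z)^2}{1+z^T\sigma_nz}.
\label{a0}
\end{equation}

To relate $\alpha_0$ to the measured slope we use Minnhagen's integral
equation \cite{minn}. Inverting the Laplace transform in
$-dG/dt=G\sum_a\alpha_a\int_0^{w_a\Lambda}e^{-\omega t}d\omega$ gives
\[
V\frac{dI}{dV}=\sum_a\alpha_a\left[I(V)-I(V-w_a\Lambda)\right],
\]
with $I=0$ for negative arguments. The logarithmic slope is thus at most
$\alpha_{\rm tot}=\sum_{a=0}^n\alpha_a$, and
$\alpha_{\rm tot}\ge|l^T\sigma l|\ge1$. Integration and Bernoulli's
inequality give $I(V-y)\ge(1-\alpha_{\rm tot}y/V)I(V)$ for $y\ge0$. For
$V<w_0\Lambda$ we conclude that
\begin{equation}
0\le\frac{d\ln I}{d\ln V}-\alpha_0
\le3\alpha_{\rm tot}(\alpha_{\rm tot}-\alpha_0)\frac{v_n\Lambda}{V}.
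\label{slope}
\end{equation}
At fixed $\alpha_{\rm tot}$, the error is small compared with
$\sqrt\epsilon$ once $V\gg\sqrt{v_cv_n}\,\Lambda$.

Equation~(\ref{fast}) gives $z=\sigma_nu/v_c+O(\epsilon^{3/2})$ uniformly
in $n$. The leading reduction of $\alpha_0$ is therefore at most
$2|b|\sqrt{(1-\delta)\epsilon/\nu}$ for any number of modes. For $n=1$,
with $\sigma_n=\chi$ and $b=\pm\eta^{-1/2}$, the smaller of the two
exponents is
\begin{equation}
\alpha_0=\frac1\nu-2\sqrt{\frac{(1-\delta)\epsilon}{\nu\eta}}
+\left(\frac1\eta-\frac\chi\nu\right)(1-\delta)\epsilon
+O(\epsilon^{3/2}).
\end{equation}
For $\chi=-1$ this is Imura's result. For $\chi=+1$ it corrects the
coefficient of $(1-\delta)\epsilon$, given in Ref.~\cite{imura} as
$1/\nu+1/\eta$.

Impurities can be restored in this regime through the last term of
Eq.~(\ref{master}). Let their positions be uniformly distributed, and put
\[
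\Gamma=\frac1L\,\overline{\sum_j|\xi_j|(m_j\cdot e_0)^2},\qquad
\gamma=4\pi\Gamma w_0t^2 .
\]
Suppose that $0<\gamma\le1$ and that
$|m_j\cdot e_0|\sqrt{\alpha_0}\Ein(w_0\Lambda t)\le1$ for all $j$. In
Eq.~(\ref{trial}) we keep only the terms with $a=0$ and $w_0kt>\gamma$.
Then $|m_j\cdot f|\le1$, so $\cosh(m_j\cdot f)-1\le(m_j\cdot f)^2$. We
also have $\int p_\omega^2d\tau\le1/\omega$. By Parseval's identity, the
impurities add to the bound on $\overline{\ln G}$, for $L\to\infty$, at
most
\[
\alpha_0\gamma\int_\gamma^\infty\frac{(1-e^{-y})^2}{y^3}\,dy
\le\alpha_0\gamma\left(\frac12+\ln\frac1\gamma\right).
\]
The omitted wave numbers cost at most $\alpha_0\gamma$. Therefore
\begin{equation}
\overline{\ln G(t)}\le-\alpha_0\Ein(w_0\Lambda t)
+\alpha_0\gamma\left(\frac32+\ln\frac1\gamma\right).
\label{window}
\end{equation}
For bounded $m_j$, neutrality gives $m_j\cdot e_0=O(\sqrt\epsilon)$. Let
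the scattering energy in a length $1/\Lambda$ be at most of the order of
the neutral bandwidth $v_n\Lambda$. Then $\gamma=O((v_n\Lambda t)^2)$,
and for small $\epsilon$ both conditions hold throughout the window
$v_n\Lambda\ll1/t\ll v_c\Lambda$. At its center the remainder is
$O(\epsilon\ln(1/\epsilon))$. To this accuracy, such disorder cannot
raise the typical Green's function above the power law with exponent
$\alpha_0$.

Our bound places a condition on any interpretation of the measurements as
true low-voltage exponents. The values $\alpha\simeq1.3$, $2.3$ and $2.7$
at $\nu=2/3$, $2/5$ and $1/3$ \cite{chang,grayson,imura} would require
\[
\delta\le(\nu\alpha)^2\simeq0.75,\quad0.85,\quad0.81,
\]
respectively, whatever the reconstruction or the impurity strength. This
can be tested independently. By Eq.~(\ref{sts}) the mean static
capacitance per unit length is $C=\nu/(2\pi\delta v_c)$, so
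Eq.~(\ref{main}) reads $\alpha\ge(2\pi\nu v_cC)^{-1/2}$. Our results with
disorder are one-sided, however, and they concern a point contact. They
do not bound the arithmetic mean of the current. That mean is what a long
barrier measures, and it might be dominated by rare sites, such as the
localized states considered in Ref.~\cite{acdk}.

It remains to include the unscreened Coulomb interaction. The derivations
of Eqs.~(\ref{dom}) and (\ref{tail}) treat each wave number separately,
so they hold for a continuous, even, real symmetric $M(k)>0$ on
$0<|k|\le\Lambda$. The logarithmic singularity of the Coulomb potential
couples only to the total charge. Thus $v_c(k)\propto\ln(1/|k|)$ as
$k\to0$, while $u$ and $M_n$ have finite limits, with $M_n(0)>0$ on a
stable edge. It follows that $\delta(k)\to1$ and that
$\sqrt{\delta(k)}\,v_c(k)\ge w_{\min}>0$. On the charge axis,
\[
J(t)\ge\frac1\nu\int_0^\Lambda\frac{dk}{k}\sqrt{\delta(k)}
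\left(1-e^{-w_{\min}kt}\right)=\frac{1+o(1)}{\nu}\ln t .
\]
The argument following Eq.~(\ref{tail}) now gives
\begin{equation}
\alpha\ge\frac1\nu\qquad\text{with probability one.}
\end{equation}
Within the edge theory (\ref{H}), this excludes the asymptotic reduction
by long-range forces proposed in Refs.~\cite{gt,mj}, even on a
reconstructed and strongly disordered edge. If the interaction is
screened at a large distance $d$, the deficit is at most of order
$1/\ln(\Lambda d)$.

In summary, the interaction between charge and neutral modes can lower
the point-contact exponent from $1/\nu$ to $\sqrt\delta/\nu$ but no
further, for any number of modes and any strength of random scattering.
Unscreened Coulomb interaction removes the asymptotic deficit entirely.
Above the neutral bandwidth, the $\sqrt\epsilon$ reduction is the first
term of the exact exponent (\ref{a0}), whose power law still bounds the
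typical Green's function in the presence of impurities.

\begin{thebibliography}{99}
\bibitem{wen} X.-G. Wen, Phys. Rev. B {\bf 41}, 12838 (1990);
{\bf 44}, 5708 (1991).
\bibitem{chang} A. M. Chang, L. N. Pfeiffer and K. W. West,
Phys. Rev. Lett. {\bf 77}, 2538 (1996).
\bibitem{grayson} M. Grayson, D. C. Tsui, L. N. Pfeiffer, K. W. West and
A. M. Chang, Phys. Rev. Lett. {\bf 80}, 1062 (1998).
\bibitem{kfp} C. L. Kane, M. P. A. Fisher and J. Polchinski,
Phys. Rev. Lett. {\bf 72}, 4129 (1994); C. L. Kane and M. P. A. Fisher,
Phys. Rev. B {\bf 51}, 13449 (1995).
\bibitem{lsh} A. V. Shytov, L. S. Levitov and B. I. Halperin,
Phys. Rev. Lett. {\bf 80}, 141 (1998); L. S. Levitov, A. V. Shytov and
B. I. Halperin, cond-mat/0005016.
\bibitem{mw} J. E. Moore and X.-G. Wen,
Phys. Rev. B {\bf 57}, 10138 (1998).
\bibitem{lw} D.-H. Lee and X.-G. Wen, cond-mat/9809160.
\bibitem{imura} K. Imura, cond-mat/9812400.
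\bibitem{gt} V. J. Goldman and E. V. Tsiper, cond-mat/0101221.
\bibitem{mj} S. S. Mandal and J. K. Jain, cond-mat/0103630.
\bibitem{wer} X. Wan, F. Evers and E. H. Rezayi, cond-mat/0409587.
\bibitem{cw} C. Chamon and X.-G. Wen,
Phys. Rev. B {\bf 49}, 8227 (1994).
\bibitem{wen95} X.-G. Wen, Adv. Phys. {\bf 44}, 405 (1995).
\bibitem{yang} K. Yang, cond-mat/0302344.
\bibitem{ms} O. A. McBryan and T. Spencer,
Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{kt} T. Koma and H. Tasaki,
Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\bibitem{davies} E. B. Davies, Amer. J. Math. {\bf 109}, 319 (1987).
\bibitem{sts} U. Schulz, J. Villain, E. Br\'ezin and H. Orland,
J. Stat. Phys. {\bf 51}, 1 (1988).
\bibitem{momoi} T. Momoi, J. Stat. Phys. {\bf 85}, 193 (1996).
\bibitem{minn} P. Minnhagen, Phys. Lett. A {\bf 56}, 327 (1976).
\bibitem{acdk} A. Alekseev, V. Cheianov, A. P. Dmitriev and
V. Yu. Kachorovskii, cond-mat/9904076.
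\end{thebibliography}

\end{document}
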